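\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gd}{\mathcal{G}_{\delta}}
\newcommand{\hull}{\mathsf{H}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathfrak}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

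\begin{document}

\title{Underlying spaces of isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spaces on which all Polish groups occur as full isometry groups are determined. It is proved that a Polish space $X$ carries, for each Polish group $G$, a complete compatible metric $d$ with $\Iso(X,d)\cong G$ iff some nonempty open subset of $X$ is homeomorphic to a product $Y\times\ell_2$. The analogous statement holds for arbitrary metrizable spaces and Ra\u{\i}kov-complete groups of any weight, and the metrics which realize a given group are then uniformly dense. A compact metrizable space realizes all compact Polish groups iff $\prod_n O(n)$ acts on it effectively. A locally compact Polish space realizes all locally compact Polish groups by proper metrics iff each of them acts on it properly and effectively.
\end{abstract}

\subjclass[2020]{Primary 22A05, 54H11; Secondary 54E35, 54H15, 57N20.}
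\keywords{Isometry group; Polish group; Ra\u{\i}kov-complete group; Hilbert space; rigid metric; proper action.}
\maketitle

\section{Introduction}

The isometry groups of separable complete metric spaces were identified by Gao and Kechris \cite{GK}, those of compact spaces by Melleray \cite{Mel}, and those of proper spaces by Malicki and Solecki \cite{MS}. One obtains, respectively, all Polish, all compact Polish and all locally compact Polish groups. In these theorems the space is built from the group. Niemiec \cite{N1} showed that arbitrary complete metric spaces yield exactly the Ra\u{\i}kov-complete groups, and he discovered that the topological space can be fixed in advance, so that only the metric depends on the group. By \cite[Theorem~1.1]{N1}, the three classes above are served by $\ell_2$, by the Hilbert cube $Q$ and by $Q\setminus\{\textup{point}\}$. Our main purpose is to replace each of these three examples by a necessary and sufficient condition.

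\begin{thm}\label{main}
Let $X$ be a Polish space.
\begin{enumerate}[\upshape(a)]
\item Every Polish group is isomorphic to $\Iso(X,d)$ for some complete compatible metric $d$ iff $X$ has a nonempty open subset homeomorphic to $Y\times\ell_2$ for some space $Y$.
\item Let $X$ be compact. Every compact Polish group is isomorphic to $\Iso(X,d)$ for some compatible metric $d$ iff the group $\prod_{n=1}^{\infty}O(n)$ admits an effective action on $X$.
\item Let $X$ be locally compact. Every locally compact Polish group is isomorphic to $\Iso(X,d)$ for some proper compatible metric $d$ iff every such group admits a proper effective action on $X$.
\end{enumerate}
\end{thm}

Point (a) asks nothing of $X$ outside one arbitrarily small open set. The conditions in (b) and (c) are stated in terms of actions, and their natural counterparts in terms of products are false: in (b) no nonempty open set need have $Q$ as a factor, and in (c) the space need not have $Q\setminus\{\textup{point}\}$ as a factor (Examples~\ref{balls} and \ref{adams}).

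Neither separability nor completeness of $X$ is essential for (a). Let $\HH_\beta$ be the real Hilbert space of dimension $\beta\ge\aleph_0$ and $\Iso(\HH_\beta)$ the group of all its affine isometries. This one group turns out to be a test for all the others.

\begin{thm}\label{general}
For a metrizable space $X$ and an infinite cardinal $\beta$, the three statements below are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every Ra\u{\i}kov-complete group $G$ of weight at most $\beta$ is isomorphic to $\Iso(X,d)$ for some compatible metric $d$.
\item For some compatible metric $d$ there is a continuous one-to-one homomorphism $\Iso(\HH_\beta)\to\Iso(X,d)$.
\item $X$ has a nonempty open subset homeomorphic to $Y\times\HH_\beta$ for some space $Y$.
\end{enumerate}
If they hold, then for any compatible metric $d_0$ on $X$ and any $\eps>0$ the metric in \textup{(i)} can be chosen with $|d-d_0|\le\eps$, and complete if $d_0$ is complete.
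\end{thm}

The proof of (iii)$\implies$(i) uses Niemiec's theorem for $X=\HH_\beta$ as an input. The last assertion adds to that theorem even for $X=\ell_2$: changing the norm distance by at most $\eps$, one can obtain any Polish group as the isometry group. Since the isometry group of a complete metric space of weight $\beta$ is Ra\u{\i}kov-complete and has weight at most $\beta$ \cite[Proposition~4.3]{N1}, we also get the following extension of \cite[Corollary~1.6]{N1}.

\begin{cor}
Let $M$ be a metrizable manifold of weight $\beta$ modelled on $\HH_\beta$. The isometry groups of complete compatible metrics on $M$ are, up to isomorphism, exactly the Ra\u{\i}kov-complete groups of weight at most $\beta$.
\end{cor}

Our proofs require a way of destroying unwanted isometries of a space about which nothing is known. Let $[X]^2$ be the space of two-point subsets of $X$, with the Vietoris topology. For a group $G$ of homeomorphisms of $X$, let $\hull(G)$ consist of all bijections $f$ of $X$ such that, for each $a\in[X]^2$, the set $f(a)$ lies in the closure of $\{g(a)\colon g\in G\}$. This is a closed version of the \emph{symmetrized $2$-hull} of \cite{N2}. A compatible metric preserved by $G$ is clearly preserved by $\hull(G)$.

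\begin{thm}\label{hull}
Let $(X,d)$ be a metric space, $\eps>0$ and $\sigma=\min(\sqrt d,1)$.
\begin{enumerate}[\upshape(A)]
\item If $\card(X)\le2^{\aleph_0}$ and $G$ is a subgroup of $\Iso(X,d)$, there is a metric $\varrho$ such that $\Iso(X,\varrho)=\hull(G)$ and
\begin{equation}\label{close}
d+\eps\sigma\le\varrho\le d+2\eps\sigma.
\end{equation}
\item If $\card(X)\ne2$, there is a metric $\varrho$ satisfying \eqref{close} with $\Iso(X,\varrho)=\{\id_X\}$.
\end{enumerate}
\end{thm}

A metric satisfying \eqref{close} is compatible, and it is complete or proper whenever $d$ is. Thus a group $G$ of homeomorphisms of a metrizable space of cardinality at most $2^{\aleph_0}$ is a full isometry group iff it preserves some compatible metric and $G=\hull(G)$. (For the first of these conditions see \cite{BYM}.) The cardinality bound is sharp (Example~\ref{sharp}). For proper metrics on locally compact spaces, this characterization and the density of rigid metrics are due to Niemiec \cite{N2}. Ishiki \cite{Ish} obtained rigid approximations of totally bounded metrics, and of all metrics on strongly zero-dimensional spaces of cardinality at most $2^{\aleph_0}$.

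Theorem~\ref{hull} is proved in Section~2. In Section~3 we use it to transfer isometry groups from a Hilbert space to any space satisfying (iii). Section~4 contains the converse and completes the proofs of Theorems~\ref{general} and \ref{main}(a). There we also answer \cite[Problem~6.7]{N1} in the negative. Points (b) and (c) of Theorem~\ref{main} occupy Section~5.

\subsection*{Notation and terminology}
Isometries are surjective, isometry groups carry the topology of pointwise convergence, and isomorphisms are those of topological groups. Actions of topological groups are jointly continuous. We write $G_x$ for the stabilizer of $x$ and $G^0$ for the identity component of $G$. A metric is \emph{proper} if its closed balls are compact. An action of $G$ on a locally compact space is \emph{proper} if $\{g\colon gC\cap C\ne\varnothing\}$ is compact for each compact $C$. A subset of a metric space is \emph{$r$-separated} if its distinct points are at distance at least $r$. It is \emph{$\sigma$-discrete} if it is a countable union of sets each of which is $r$-separated for some $r>0$. Every metric space has a dense $\sigma$-discrete subset, and its isolated points form a $\sigma$-discrete set. Results of \cite{N1} are numbered as in the arXiv version.

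\section{Metrics with prescribed isometries}

In this section $(X,d)$ is a metric space, $\sigma=\min(\sqrt d,1)$, and $G$ is a subgroup of $\Iso(X,d)$. For a metric $\varrho$ on $X$ and members $a=\{x,y\}$, $b=\{x',y'\}$ of $[X]^2$, put $\varrho(a)=\varrho(x,y)$ and
\[
\varrho_*(a,b)=\min\bigl\{\max(\varrho(x,x'),\varrho(y,y')),\ \max(\varrho(x,y'),\varrho(y,x'))\bigr\}.
\]
The metric $d_*$ on $[X]^2$ is compatible and $G$-invariant. Let $[a]$ be the closure of the orbit of $a$, and let $T$ be the set of all such closures, with the metric
\[
\delta([a],[b])=\inf_{g\in G}d_*(a,g(b)).
\]
The projection $a\mapsto[a]$ is continuous and open. Since $|d(a)-d(b)|\le2\delta([a],[b])$, we may regard $d$ and $\sigma$ as positive functions on $T$.

Both parts of Theorem~\ref{hull} will follow from the next result, which says that a labelling of pairs can be written into the metric. The label of a non-isolated class will be read off as the slope of the metric at that class.

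\begin{pro}\label{label}
Let $A\subset T$ be $\sigma$-discrete, $\ell\colon A\to\RR$ any function and $\eps>0$. There is a metric $\varrho$ satisfying \eqref{close} such that $\varrho(a)$ depends only on $[a]$, and
\[
[f(a)]\in A\quad\text{and}\quad\ell([f(a)])=\ell([a])
\]
whenever $f\in\Iso(X,\varrho)$ and $[a]\in A$.
\end{pro}

\begin{proof}
Let $T_0$ be the set of isolated points of $T$ and $T_1=T\setminus T_0$. Enlarging $A$ and giving all added points one new label, we may assume that $A$ contains $T_0$ and a dense subset of $T_1$. Renaming the labels, we may assume that $\ell$ takes values in $\RR/\QQ$. Each label is then a dense subset of $\RR$.

Split $A\cap T_1$ into disjoint sets $A_k$ ($k\ge1$) such that, for some $r_k\in(0,1]$, the set $A_k$ is $4r_k$-separated and $d\ge3r_k$ on $A_k$. For $\alpha\in A_k$ choose $c(\alpha)\in\ell(\alpha)$ with $0<c(\alpha)<2^{-k-2}r_k$, and let $c=0$ on the rest of $T$. Define
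\[
u_k(t)=\sum_{\alpha\in A_k}c(\alpha)\max\bigl(\sqrt{r_k}-\sqrt{\delta(t,\alpha)},\,0\bigr),\qquad u=\sum_{k=1}^{\infty}u_k.
\]
At most one term of the first sum is nonzero, so this sum is a supremum and
\begin{equation}\label{uk}
|u_k(s)-u_k(t)|\le2^{-k-2}\min(\sqrt{\delta(s,t)},1).
\end{equation}
If $u_k(t)>0$, then $d(t)\ge r_k$. Hence $u_k\le2^{-k-2}\min(d,1)$.

Let $v=0$ on $T_1$. For $t\in T_0$ choose $v(t)$ so that
\begin{gather*}
0\le v(t)\le\tfrac14\min\bigl(1,\,d(t),\,\dist(t,T\setminus\{t\})\bigr),\\
d(t)+\eps\bigl(\sigma(t)+u(t)+v(t)\bigr)\in\ell(t).
\end{gather*}
Then $|v(s)-v(t)|\le\frac14\min(\delta(s,t),1)$. Thus $w=u+v$ satisfies
\begin{equation}\label{w}
0\le w\le\tfrac12\min(d,1),\qquad|w(s)-w(t)|\le\tfrac12\min(\sqrt{\delta(s,t)},1).
\end{equation}
Put $\varrho(x,x)=0$ and $\varrho(a)=d(a)+\eps(\sigma(a)+w([a]))$ for $a\in[X]^2$. Clearly \eqref{close} holds.

To see that $\varrho(x,z)\le\varrho(x,y)+\varrho(y,z)$, we may assume that the three points are distinct and $d(x,y)\le d(y,z)$. Since $\sqrt{p+q}\le\sqrt q+\frac12\sqrt p$ for $0\le p\le q$, we have $\sigma(x,z)\le\sigma(y,z)+\frac12\sigma(x,y)$. By \eqref{w}, also $w([\{x,z\}])\le w([\{y,z\}])+\frac12\sigma(x,y)$. Adding these inequalities gives the claim. So $\varrho$ is a metric.

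Now fix $t\in T$. If $t\notin A_k$, then $u_k$ is Lipschitz near $t$. If $t\in A_k$, then $u_k(s)-u_k(t)=-c(t)\sqrt{\delta(s,t)}$ near $t$. The function $v$ is Lipschitz and the bounds \eqref{uk} are summable. Therefore
\[
w(s)-w(t)=-(c(t)+o(1))\sqrt{\delta(s,t)}\qquad(s\to t).
\]
By \eqref{w}, $\varrho_*(a,b)=(\eps+o(1))\sqrt{d_*(a,b)}$ as $b\to a$. The functions $d$ and $\sigma$ are $d_*$-Lipschitz near $a$. Consequently,
\begin{equation}\label{slope}
\limsup_{b\to a}\frac{|\varrho(b)-\varrho(a)|}{\varrho_*(a,b)}
=c([a])\limsup_{b\to a}\sqrt{\frac{\delta([a],[b])}{d_*(a,b)}}=c([a]),
\end{equation}
where an upper limit at an isolated point is read as $0$. For the last equality note that the quotient under the root is at most $1$. If $c([a])>0$, there are classes $t_n\ne[a]$ tending to $[a]$, and they have representatives $b_n$ with $d_*(a,b_n)\le(1+\frac1n)\delta([a],t_n)$.

Let $f\in\Iso(X,\varrho)$. By \eqref{slope}, $c([f(a)])=c([a])$ for all $a$. So $f$ maps the set $\{a\colon[a]\in A\cap T_1\}$ onto itself, and it preserves the labels there, because $\ell=c+\QQ$ on $A\cap T_1$. As the projection is open, the closure of this set is $\{a\colon[a]\in T_1\}$. Hence $f$ also preserves the complement $\{a\colon[a]\in T_0\}$, on which $\ell([a])=\varrho(a)+\QQ$.
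\end{proof}

\begin{proof}[Proof of Theorem~\ref{hull}]
(A) Apply Proposition~\ref{label} with $A$ dense in $T$ and $\ell$ one-to-one. If $f\in\Iso(X,\varrho)$, then $[f(a)]=[a]$ on a dense subset of $[X]^2$, hence everywhere. This means that $f\in\hull(G)$. The reverse inclusion holds because $\varrho(a)$ depends only on $[a]$.

(B) Take $G=\{\id_X\}$, so that $T=[X]^2$. For finite $X$ the assertion follows from (A). For infinite $X$, choose an increasing sequence of maximal $\frac1n$-separated sets $D_n$. Their union $D$ is infinite and dense, and $A=[D]^2=\bigcup_n[D_n]^2$ is $\sigma$-discrete. Identify $D$ with $\kappa\times\{0,1\}$, where $\kappa$ is a cardinal. Give the label $i$ to all pairs contained in $\kappa\times\{i\}$. Label $\{(\xi,0),(\eta,1)\}$ by $2$ if $\xi\le\eta$ and by $3$ otherwise. Let $\varrho$ come from Proposition~\ref{label}.

Any $f\in\Iso(X,\varrho)$ permutes $D$ and preserves the labels. Thus $f(\xi,i)=(f_i(\xi),i)$, where $f_0,f_1$ are permutations of $\kappa$ such that $\xi\le\eta\iff f_0(\xi)\le f_1(\eta)$. Comparing final segments for $f_0$ and initial segments for $f_1$, we see that both are order automorphisms of $\kappa$, hence trivial. So $f$ is the identity on $D$ and therefore on $X$.
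\end{proof}

\begin{exm}\label{sharp}
Point (A) fails for a discrete space of cardinality $\kappa=(2^{\aleph_0})^+$. Consider sets $X$ of cardinality $\kappa$ with a surjective colouring $\chi\colon[X]^2\to\kappa$. If $\pi$ is the identity or a transposition of $\kappa$, call an injection $p$ between subsets of $X$ a \emph{$\pi$-map} if $\chi(p(a))=\pi(\chi(a))$ for all pairs $a$ in its domain. After enlarging the coloured set, a $\pi$-map extends to one whose domain and range contain $X$: attach suitably recoloured copies along the range and then along the domain, and colour the remaining pairs arbitrarily. Repeating this in $\omega$ rounds of $\kappa$ steps, we get $X$ in which each finite $\pi$-map extends to a $\pi$-map of $X$ onto $X$.

Let $G$ be the group of colour-preserving permutations. Its orbits in $[X]^2$ are the colour classes, so $\hull(G)=G$. A $G$-invariant metric is a real function of the colour and so agrees on two distinct colours. If $\pi$ transposes them, a $\pi$-map of $X$ onto $X$ is an isometry outside $G$.
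\end{exm}

\section{Spaces with a local Hilbert factor}

Here we prove that (iii) implies (i) in Theorem~\ref{general}. Write $\HH=\HH_\beta$. Two known results are needed. The first is \cite[Proposition~1.5(a)]{N1}.

\begin{thm}\label{niemiec}
Each Ra\u{\i}kov-complete group of weight at most $\beta$ is isomorphic to $\Iso(\HH,p)$ for some complete compatible metric $p$ on $\HH$.
\end{thm}

The second is classical; see \cite{Kl} for the ball and the sphere, and \cite{BP,Tor} for the power.

\begin{thm}\label{klee}
The closed unit ball of $\HH$, its unit sphere and the countable power $\HH^\omega$ are all homeomorphic to $\HH$.
\end{thm}

In view of Theorem~\ref{niemiec}, what we have to show is the following.

\begin{pro}\label{transfer}
Let $(X,d)$ be a metric space with a nonempty open subset homeomorphic to $Y\times\HH$, let $p$ be a compatible metric on $\HH$, and let $0<\eps\le1$. There is a compatible metric $d'$ on $X$ such that $|d'-d|\le5\eps$ and $\Iso(X,d')$ is isomorphic to $\Iso(\HH,p)$. If $d$ and $p$ are complete, so is $d'$.
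\end{pro}

Passing to $p/(1+p)$, we assume $p\le1$. Let $C$ be the set of pairs $\langle t,h\rangle$ with $t\in[0,1]$ and $h\in\HH$, in which all pairs with $t=0$ are identified with one point $0$. Put
\[
q(\langle t,h\rangle,\langle s,k\rangle)=|t-s|+\min(t,s)\,p(h,k).
\]
This is a metric on $C$. Indeed, the triangle inequality is clear unless the middle point lies lower than both endpoints, by $e>0$ say. In that case the detour adds $2e$ to the first term and saves at most $e$ in the second. The metric $q$ is complete if $p$ is. If $\phi$ is a homeomorphism of $\HH$ onto its unit sphere, then $\langle t,h\rangle\mapsto t\phi(h)$ is a homeomorphism of $C$ onto the unit ball. So there is a homeomorphism $j\colon C\to\HH$. For a continuous function $\lambda\colon X\to[0,1]$ consider the closed set
\[
Z_\lambda=\{(x,\langle t,h\rangle)\in X\times C\colon t\le\lambda(x)\}.
\]
The proof of the next lemma adapts the coordinate-switching argument of Anderson and Schori \cite{AS,Sch}.

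\begin{lem}\label{absorb}
There are a continuous function $\lambda\colon X\to[0,\eps]$, which vanishes somewhere but not everywhere, and a homeomorphism $\Psi\colon Z_\lambda\to X$ such that $d(\Psi(x,\xi),x)\le\eps$ for all $(x,\xi)\in Z_\lambda$.
\end{lem}

\begin{proof}
By Theorem~\ref{klee}, we may identify a nonempty open set $W\subset X$ with $Y\times\HH^\omega$. Take a nonempty basic open set $U\subsetneq W$ of diameter at most $\eps$ whose closure $\bar U$ in $X$ lies in $W$. It restricts only finitely many coordinates of $\HH^\omega$. Moving these into the factor $Y$, we get $U=V\times\HH^\omega$ with $V$ open in $Y$. Choose a continuous function $\mu\colon Y\to[0,\eps]$ which is positive exactly on $V$. Put $\lambda(y,z)=\mu(y)$ on $W$ and $\lambda=0$ elsewhere. Since $\bar U\subset W$, the function $\lambda$ is continuous.

For $\tau=n+2\theta/\pi$, where $n\ge1$ is an integer and $0\le\theta\le\pi/2$, define $R_\tau\colon\HH^\omega\times\HH\to\HH^\omega$ by
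\[
R_\tau(z,v)=(z_1,\dots,z_{n-1},\ v_n\cos\theta+z_n\sin\theta,\ z_n\cos\theta-v_n\sin\theta,\ z_{n+1},\dots),
\]
where $v_n=(-1)^nv$. The two formulas for an integer $\tau$ agree, and $(\tau,z,v)\mapsto(\tau,R_\tau(z,v))$ is a homeomorphism onto $[1,\infty)\times\HH^\omega$. Let $\Psi(x,0)=x$ for $x\notin U$. For $x=(y,z)\in U$ let
\[
\Psi(x,\langle t,h\rangle)=\bigl(y,\ R_{1/\mu(y)}(z,\,j(\langle t/\mu(y),h\rangle))\bigr).
\]
Then $\Psi$ is a bijection. It sends the parts of $Z_\lambda$ lying over the open sets $U$ and $X\setminus\bar U$ homeomorphically onto these sets. In particular, $d(\Psi(x,\xi),x)\le\eps$.

It remains to check the continuity of $\Psi$ and $\Psi^{-1}$ over a point $x=(y,z)\in W$ with $\mu(y)=0$. Let $y_m\to y$ and $\Psi((y_m,z^m),\xi_m)=(y_m,\tilde z^m)$. Since $\mu(y_m)\to0$, we have $\xi_m\to0$, and any fixed coordinate of $z^m$ agrees with that of $\tilde z^m$ for large $m$. Hence $((y_m,z^m),\xi_m)\to(x,0)$ iff $(y_m,\tilde z^m)\to x$.
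\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
Take $\lambda$ and $\Psi$ from Lemma~\ref{absorb} and $\varrho$ from Theorem~\ref{hull}(B). Give $Z=Z_\lambda$ the compatible metric
\[
D((x,\xi),(x',\xi'))=\varrho(x,x')+q(\xi,\xi'),
\]
and let $d'$ be its image under $\Psi$. As $|\varrho-d|\le2\eps$ and $q(\xi,\xi')\le\eps$ on $Z$, we have $|d'-d|\le5\eps$. If $d$ and $p$ are complete, then so is $D$, since $Z$ is closed in $X\times C$.

For $f\in\Iso(\HH,p)$ put $\hat f(x,\langle t,h\rangle)=(x,\langle t,f(h)\rangle)$. Since $\lambda$ is not identically zero, $f\mapsto\hat f$ is an embedding of topological groups $\Iso(\HH,p)\to\Iso(Z,D)$. We show that it is onto.

Every Lipschitz path $\gamma$ in $(X,\varrho)$ is constant. Indeed, \eqref{close} gives $d(\gamma(s),\gamma(t))\le M|s-t|^2$ for some $M$ and all small $|s-t|$. On the other hand, each point $(x,\xi)\in Z$ is joined to $(x,0)$ by a Lipschitz path. So two points of $Z$ are joined by a Lipschitz path iff they lie in the same fibre over $X$.

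Consequently, any $F\in\Iso(Z,D)$ permutes the fibres. The distance between the fibres over $x$ and $x'$ is $\varrho(x,x')$, so the induced permutation of $X$ is a $\varrho$-isometry, that is, the identity. Hence $F(x,\xi)=(x,F_x(\xi))$, where
\begin{equation}\label{fibre}
q(F_x(\xi),F_{x'}(\xi'))=q(\xi,\xi')\qquad\text{for }(x,\xi),(x',\xi')\in Z.
\end{equation}
Taking $x'$ with $\lambda(x')=0$, we get $q(F_x(\xi),0)=q(\xi,0)$. Thus for $0<t\le\lambda(x)$ there is a bijection $f_{x,t}$ of $\HH$ with $F_x(\langle t,h\rangle)=\langle t,f_{x,t}(h)\rangle$. Now \eqref{fibre} reads
\[
p(f_{x,t}(h),f_{x',t'}(k))=p(h,k).
\]
The case $h=k$ shows that all the maps $f_{x,t}$ equal a single map $f$. The general case shows that $f\in\Iso(\HH,p)$. So $F=\hat f$.
\end{proof}

\section{Actions of the isometry group of a Hilbert space}

To prove the converse we extract a product decomposition from an action. The tool is a weighted variant of the Chebyshev centre.

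\begin{lem}\label{slice}
Let the additive group of a real Hilbert space $E$ act by isometries on a metric space $(X,d)$. Suppose that $x_0\in X$ and $r,R>0$ satisfy
\begin{equation}\label{far}
d(w.x_0,x_0)\ge3r\qquad\text{whenever }w\in E,\ \|w\|\ge R.
\end{equation}
Then the open set $W=\{x\colon\dist(x,E.x_0)<r\}$ is homeomorphic to $Y\times E$ for some space $Y$.
\end{lem}

\begin{proof}
For $x\in W$ and $w\in E$ put $a_x(w)=\max(r-d(x,w.x_0),0)$. The set $S_x=\{w\colon a_x(w)>0\}$ is nonempty. By \eqref{far},
\begin{equation}\label{supp}
\|w-w'\|<R\qquad\text{if }w\in S_x,\ w'\in S_{x'}\text{ and }d(x,x')<r.
\end{equation}
In particular, $S_x$ is bounded. Define
\[
\Phi_x(u)=\log\sup_{w\in E}a_x(w)\exp(\|u-w\|^2)\qquad(u\in E).
\]
The function $\Phi_x(u)-\|u\|^2$ is finite and is a supremum of affine functions with uniformly bounded slopes. So it is convex and Lipschitz. Therefore $\Phi_x$ attains its minimum at a unique point $b(x)$, and
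\begin{equation}\label{convex}
\Phi_x(u)\ge\Phi_x(b(x))+\|u-b(x)\|^2\qquad(u\in E).
\end{equation}

Let $x_n\to x$ in $W$. From $|a_{x_n}-a_x|\le d(x_n,x)$ and \eqref{supp} we see that $\exp\Phi_{x_n}\to\exp\Phi_x$ uniformly on bounded sets. Since $\exp\Phi_x\ge\sup a_x>0$, also $\Phi_{x_n}\to\Phi_x$ uniformly on bounded sets. Fix $\eta>0$. By \eqref{convex}, for large $n$ the convex function $\Phi_{x_n}$ is greater on the sphere of radius $\eta$ about $b(x)$ than at its centre. Hence $\|b(x_n)-b(x)\|<\eta$. So $b\colon W\to E$ is continuous.

Finally, $W$ is invariant and $\Phi_{h.x}(u)=\Phi_x(u-h)$, so that $b(h.x)=b(x)+h$ for $h\in E$. It follows that $(y,h)\mapsto h.y$ is a homeomorphism of $b^{-1}(0)\times E$ onto $W$, with inverse $x\mapsto((-b(x)).x,\,b(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} and of point \textup{(a)} of Theorem~\ref{main}]
The implication (iii)$\implies$(i) and the final assertion follow from Theorem~\ref{niemiec} and Proposition~\ref{transfer}. The group $\Iso(\HH_\beta)$ is Ra\u{\i}kov-complete and has weight at most $\beta$, so (i) implies (ii).

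Assume (ii), and let $\tau_v$ denote the translation by $v$. Fix $v\ne0$ and a point $x_0\in X$ moved by $\tau_v$. The function $N(g)=d(g.x_0,x_0)$ on $\Iso(\HH_\beta)$ is continuous, subadditive and invariant under inversion. Write $N(\tau_v)=10r$ and let $E=v^\perp$. For $w\in E$ with $\|w\|\ge\|v\|$ put
\[
w_\pm=\Bigl(1-\frac{\|v\|^2}{4\|w\|^2}\Bigr)^{1/2}w\pm\frac v2.
\]
Then $w_\pm=U_\pm w$, where $U_\pm$ rotates the plane spanned by $v$ and $w$ through the angle $\pm\arcsin\frac{\|v\|}{2\|w\|}$ and fixes its orthogonal complement. As $\|w\|\to\infty$, these rotations tend to the identity in norm. So there is $R\ge\|v\|$ such that $N(U_\pm)\le r$ whenever $\|w\|\ge R$. For such $w$, the identity
\[
\tau_v=\tau_{w_+}\tau_{w_-}^{-1}=(U_+\tau_wU_+^{-1})(U_-\tau_wU_-^{-1})^{-1}
\]
gives $10r\le2N(\tau_w)+4r$. This is \eqref{far}. Since $E$ is isomorphic to $\HH_\beta$, Lemma~\ref{slice} yields (iii).

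Point (a) of Theorem~\ref{main} is the case $\beta=\aleph_0$, because the second countable Ra\u{\i}kov-complete groups are exactly the Polish groups.
\end{proof}

By \cite[Theorem~1.4]{N1}, the isometry groups of arbitrary metric spaces are the so-called $\Gd$-complete groups, a class which contains all metrizable groups. Problem~6.7 of \cite{N1} asks whether all of them come from compatible, possibly incomplete, metrics on Hilbert spaces. They do not. In fact, for no completely metrizable $X$ can statement (i) be extended to this class. We use the group of \cite[Proposition~6.5]{N1}, where the separable case was treated.

\begin{pro}
Let $G$ be a $\QQ$-linear complement of $\QQ$ in $\RR$. Then $G$ is not isomorphic to $\Iso(X,d)$ for any compatible metric $d$ on a completely metrizable space $X$.
\end{pro}

\begin{proof}
The group $G$ is dense in $\RR$. It is nonmeagre, since countably many of its translates cover $\RR$. Suppose $\theta\colon G\to\Iso(X,d)$ is an isomorphism, and let $\bar X$ be the completion of $(X,d)$. As $\Iso(\bar X)$ is Ra\u{\i}kov-complete, $\theta$ extends to a continuous homomorphism $\bar\theta\colon\RR\to\Iso(\bar X)$. For $y\in\bar X\setminus X$, the set $\{t\colon\bar\theta(t)y\in X\}$ is a $G$-invariant $\Gd$-set disjoint from $G$. If it were nonempty, it would be dense and $G$ would be meagre. So $\bar\theta(\RR)$ preserves $\bar X\setminus X$, and hence $X$. Then $t\mapsto\theta^{-1}(\bar\theta(t)|_X)$ is a continuous retraction of $\RR$ onto its dense proper subset $G$, which is impossible.
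\end{proof}

\section{Compact and locally compact spaces}

We turn to points (b) and (c) of Theorem~\ref{main}. It is known that a proper action with a free non-open orbit is the action of a full isometry group (\cite{N2}; see \cite[Theorem~7.1]{N1}). Under our hypotheses free orbits need not exist (Example~\ref{balls}), so we shall construct an action with arbitrarily small stabilizers instead. First we collect the results to be quoted.

\begin{thm}\label{tools}
Let $G$ be a locally compact Polish group.
\begin{enumerate}[\upshape(a)]
\item \textup{(\cite{AMN})} Every proper action of $G$ on a locally compact Polish space preserves a proper compatible metric.
\item \textup{(\cite{Iw,MZ})} $G^0$ has a largest compact normal subgroup $W$, and $G^0/W$ is a Lie group. Moreover, $G$ has an open subgroup $U$ with $U/G^0$ compact.
\item \textup{(\cite{Ab})} Such a group $U$ has a compact subgroup $K$ with the following properties. The space $U/K$ is homeomorphic to some $\RR^n$, the projection $U\to U/K$ has a continuous section, and every locally compact Polish space with a proper action of $U$ admits a continuous equivariant map into $U/K$.
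\item \textup{(\cite[Chapter~9]{HM})} If $G$ is compact and connected, it is a quotient of the product of a compact connected abelian group and a family of compact connected Lie groups with simple Lie algebras.
\end{enumerate}
\end{thm}

\begin{lem}\label{small}
Let a locally compact Polish group $G$ act properly on a locally compact Polish space $X$. Suppose that each neighbourhood of the identity contains the stabilizer of some point whose orbit is not open. Then $G$ is isomorphic to $\Iso(X,\varrho)$ for some proper compatible metric $\varrho$.
\end{lem}

\begin{proof}
Let $d$ be an invariant proper compatible metric. The action is effective and proper, so it identifies $G$ with a closed subgroup of $\Iso(X,d)$, and all orbits in $X$ and in $[X]^2$ are closed. By Theorem~\ref{hull}(A), it suffices to show that every $f\in\hull(G)$ belongs to $G$. Note that $f$ is a $d$-isometry.

Choose points $x_n$ with non-open orbits whose stabilizers shrink to the identity. The orbit $Gx_n$ has empty interior. For $y\ne x_n$ there is $g\in G$ with $\{f(x_n),f(y)\}=\{gx_n,gy\}$. Hence $\dist(f(x_n),Gx_n)\le d(x_n,y)$. Letting $y\to x_n$, we get $f(x_n)=g_nx_n$ for some $g_n\in G$. If $y\notin Gx_n$, the element $g$ above must satisfy $gx_n=f(x_n)$, and so $f(y)\in g_nG_{x_n}y$. Such points $y$ are dense and $G_{x_n}$ is compact, so this relation holds for all $y\in X$. Therefore $g_n\to f$ pointwise and $f\in G$.
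\end{proof}

For odd $N\ge3$, the group $SO(N)$ is simple as an abstract group and has a simple Lie algebra. Small stabilizers will come from the next lemma.

\begin{lem}\label{lie}
Let $L$ be a compact Lie group. For every sufficiently large odd $N$ there is an embedding $L\subset SO(N)$ such that, for each closed subgroup $H\ne SO(N)$, the action of $L$ on $SO(N)/H$ has a free orbit and is not transitive.
\end{lem}

\begin{proof}
Let $c=\dim L$ and $m=3c+1$. Embed $L$ in $SO(n)$ with $n\ge3$ odd. For odd $N\ge mn$, embed $L$ in $SO(N)$ by $m$ equal diagonal blocks and an identity block. Write the Lie algebra of $SO(N)$ as an orthogonal sum $\fr s=\fr h\oplus\fr m$, where $\fr h$ is the Lie algebra of $H$. Then $\fr m\ne0$ is the tangent space of $SO(N)/H$ at the base point. The kernel of the representation of $\fr h$ on $\fr m$ is a proper ideal of $\fr s$, so this representation is faithful. With $q=\dim\fr m$ we obtain $N(N-1)/2\le q+q(q-1)/2$. Thus $q\ge N-1>c$, and $L$ is not transitive.

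Replacing $H$ by a conjugate, we may assume that the base point lies on a principal $L$-orbit. Its stabilizer $L\cap H$ then acts trivially on the normal space to the orbit (see \cite[Chapter~IV]{Br}). Suppose $1\ne g\in L\cap H$ and put $B=\Ad g-1$. Then $\dim B\fr m\le c$, so $B\fr h\subset\fr h$ has codimension at most $c$ in $B\fr s$. Since $SO(n)$ has trivial centre, each of the $m$ diagonal blocks contains a nonzero element of $B\fr s$. These elements commute. Hence $B\fr h$ contains an abelian subalgebra $\fr a$ of dimension at least $m-c=2c+1$.

The algebra $\fr a$ acts faithfully on $\fr m$ by commuting skew-symmetric operators, which can be simultaneously diagonalized over the complex numbers. So some element of $\fr a$ acts with rank at least $\dim\fr a\ge2c+1$. But if $\zeta\in\fr h$, and $J$ and $D$ denote the restrictions of $\Ad g$ and $\ad\zeta$ to $\fr m$, then $B\zeta$ acts on $\fr m$ as
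\[
JDJ^{-1}-D=(J-1)DJ^{-1}+D(J^{-1}-1).
\]
This operator has rank at most $2c$, a contradiction. Thus $L\cap H$ is trivial.
\end{proof}

Fix a locally compact Polish group $G$, and let $W$, $U$, $K$ be as in Theorem~\ref{tools}. The group $W$ is characteristic in $G^0$, hence normal in $G$. Let $I=G/U$ and let $o\in I$ be the trivial coset. The set $I$ is countable and discrete, and $G^0$ acts on it trivially. For $k\ge1$ put
\[
S_k=SO(4k+1)\subset T_k=SO(4k+3),\qquad P=\prod_kS_k,\qquad\tilde P=\prod_kT_k.
\]
Define
\[
\Gamma=P^I\rtimes(G/W)\ \subset\ \tilde\Gamma=\tilde P^I\rtimes(G/W),
\]
where $G/W$ permutes the coordinates: $(g\cdot m)_i=m_{g^{-1}i}$. The group $\tilde\Gamma$ is locally compact and Polish, and it is compact if $G$ is. On the open subgroup $\Delta=P^I\rtimes(U/W)$ of $\Gamma$, the formula $\pi_k(m,g)=m_{o,k}$ defines a continuous homomorphism $\pi_k\colon\Delta\to S_k$. The larger factors $T_k$ are needed only for the next lemma.

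\begin{lem}\label{proj}
Let $\tilde\Gamma$ act properly and effectively on a locally compact Polish space $X$. Then for infinitely many $k$ there is $x\in X$ with $\pi_k(\Delta_x)\ne S_k$.
\end{lem}

\begin{proof}
Suppose not. Fix $k$ such that $\dim T_k>\dim G^0/W$ and $\pi_j(\Delta_x)=S_j$ for all $j\ge k$ and $x\in X$. Since $\Delta_x$ is compact, its identity component $\Delta_x^0=\Gamma_x^0$ is also mapped onto $S_j$. This component lies in the direct product $\Gamma^0=P^I\times(G^0/W)$. Conjugating by elements of $G/W$, we see that
\begin{itemize}
\item[($\star$)] for all $x\in X$, $i\in I$ and $j\ge k$, the group $\Gamma_x^0$ projects onto the factor $S_j$ with index $(i,j)$.
\end{itemize}

Let $T\subset\tilde P^I$ be the factor $T_k$ with index $(o,k)$, and let $\Lambda=\ker\pi_k$. These groups commute, and $T\times\Lambda$ is a closed subgroup of $\tilde\Gamma$ containing $\Delta=S_k\times\Lambda$. The group $T$ permutes the $\Lambda$-orbits in $X$. Its subgroup $S_k$ fixes each of them, because $\pi_k(\Delta_x)=S_k$ for all $x$. As $T$ is simple, it fixes each of them too.

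Fix $x\in X$. By the last remark, the compact group $(T\times\Lambda)_x$ projects onto $T$, and hence so does its identity component $C$. We have
\[
\Gamma_x^0\subset C\subset T\times\prod_{(i,j)\ne(o,k)}S_j\times(G^0/W).
\]
By Theorem~\ref{tools}(d) and the simplicity of $T$, some closed connected normal subgroup $F$ of $C$ is a Lie group with simple Lie algebra and projects onto $T$. Then $\dim F=\dim T$, and the image of $F$ in any other factor is either trivial or of dimension $\dim T$. The latter is impossible for $G^0/W$ and for $S_j$ with $j\le k$, whose dimensions are smaller. For $j>k$ the image is normal in $S_j$ by ($\star$), so it is trivial, as $S_j$ is simple and $\dim S_j\ne\dim T$. Thus $F=T$, and $T$ fixes $x$. Since $x$ was arbitrary, the action is not effective, a contradiction.
\end{proof}

\begin{pro}\label{twist}
If $\tilde\Gamma$ acts properly and effectively on a locally compact Polish space $X$, then $G$ is isomorphic to $\Iso(X,\varrho)$ for some proper compatible metric $\varrho$.
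\end{pro}

\begin{proof}
We construct an action of $G$ to which Lemma~\ref{small} applies. Choose closed normal subgroups $K_1\supset K_2\supset\dots$ of $K$, with trivial intersection, such that each $L_n=K/K_n$ is a Lie group. Choose indices $k_1<k_2<\dots$ as in Lemma~\ref{proj}, so large that $L_n$ embeds in $S_{k_n}$ as in Lemma~\ref{lie}. Let $\varphi\colon K\to P$ be the homomorphism whose coordinate with index $k_n$ is $K\to L_n\subset S_{k_n}$ and whose other coordinates are trivial.

The orbit space $Z=X/P^I$ is locally compact and Polish. Denote by $\bar x$ the image of $x\in X$ in $Z$. The group $G$ acts on $Z$ through $G/W$, and this action is proper because $P^I$ and $W$ are compact. By Theorem~\ref{tools}(c), there is a continuous map $s\colon Z\to U$ such that
\begin{equation}\label{sect}
s(hz)^{-1}h\,s(z)\in K\qquad(h\in U,\ z\in Z).
\end{equation}
Choose representatives $t_i$ of the cosets $i\in I$, with $t_o=1$. For $g\in G$ and $z\in Z$ put
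\[
s_i(z)=t_i\,s(t_i^{-1}z),\qquad c_i(g,z)=s_i(gz)^{-1}\,g\,s_{g^{-1}i}(z).
\]
Then $c_i(g,z)\in K$: with $j=g^{-1}i$, apply \eqref{sect} to $h=t_i^{-1}gt_j\in U$ and the point $t_j^{-1}z$. Each $c_i$ is continuous, since $g\mapsto g^{-1}i$ is locally constant. Moreover, $c_i(gh,z)=c_i(g,hz)\,c_{g^{-1}i}(h,z)$. Hence
\[
\gamma(g,z)=\bigl((\varphi(c_i(g,z)))_{i\in I},\ gW\bigr)\in\Gamma
\]
satisfies $\gamma(gh,z)=\gamma(g,hz)\gamma(h,z)$. Therefore
\[
g*x=\gamma(g,\bar x)\,x
\]
is an action of $G$ on $X$ with $\overline{g*x}=g\bar x$. It is proper, because the action on $Z$ is.

Fix $n$, write $k=k_n$ and $L=L_n$, and take $x\in X$ with $H=\pi_k(\Delta_x)\ne S_k$. The group $H$ is compact. Let $M=S_k/H$. The group $\Gamma$ acts on $I\times M$ by
\[
(m,g)(i,\xi)=(gi,\ m_{gi,k}\,\xi).
\]
Every element of $\Gamma_x$ which fixes $o$ belongs to $\Delta_x$ and thus fixes the point $(o,H)$. So the orbit $\Sigma=\Gamma_x(o,H)$ has at most one point in each fibre $\{i\}\times M$. For $y=ax$ with $a\in\Gamma$ put $\Sigma_y=a\Sigma$. This is well defined, and $\Sigma_{ay}=a\Sigma_y$ for all $a\in\Gamma$ and $y\in\Gamma x$.

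By Lemma~\ref{lie}, there are $\xi_0\in M$ with trivial stabilizer in $L$ and $\xi_1\in M\setminus L\xi_0$. The group $P^I$ acts transitively on each fibre, and independently on different fibres. Hence there are $y,y'\in P^Ix$ such that
\[
(o,\xi_0)\in\Sigma_y\subset\{(o,\xi_0)\}\cup(I\times\{\xi_1\}),\qquad\Sigma_{y'}\subset I\times\{\xi_1\}.
\]
Each $\gamma(g,z)$ preserves the set $I\times L\xi_0$. This set meets $\Sigma_y$ exactly in $(o,\xi_0)$ and misses $\Sigma_{y'}$. So $y'\notin G*y$. Since $P^Ix$ is connected and $G*y$ is closed, $G*y$ is not open.

Finally, suppose $g*y=y$ and put $z=\bar y$. Then $gz=z$, and $\gamma(g,z)$ preserves $\Sigma_y$, so it fixes $(o,\xi_0)$. It follows that $g\in U$ and
\[
s(z)^{-1}g\,s(z)=c_o(g,z)\in K_n.
\]
Thus the point $s(z)^{-1}*y$ has a non-open orbit and its stabilizer lies in $K_n$. By compactness, every neighbourhood of the identity contains some $K_n$. So Lemma~\ref{small} applies.
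\end{proof}

\begin{proof}[Proof of points \textup{(b)} and \textup{(c)} of Theorem~\ref{main}]
The conditions are necessary, because the isometry group of a proper metric space acts on it properly and effectively. Sufficiency in (c) follows from Proposition~\ref{twist}. For (b), let $G$ be a compact Polish group. Then $\tilde\Gamma$ is compact and Polish, so it embeds in $\prod_nO(n)$ by the Peter--Weyl theorem. Hence it acts effectively on $X$, and Proposition~\ref{twist} applies again.
\end{proof}

We finish with the two examples announced in the introduction.

\begin{exm}\label{balls}
Take mutually orthogonal subspaces $E_n\subset\ell_2$ with $\dim E_n=n$, and let $X$ be the union of the balls $\{x\in E_n\colon\|x\|\le1/n\}$. Then $X$ is compact and $\prod_nO(n)$ acts on it effectively. So every compact Polish group is the isometry group of a compatible metric on $X$. Yet $X\setminus\{0\}$ is locally finite-dimensional, so $X$ contains no copy of $Q$. In particular, no action of $\prod_nO(n)$ on $X$ has a free orbit.
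\end{exm}

\begin{exm}\label{adams}
Adams \cite[Theorem~1.7]{Ad} constructed a finite complex $A$ with nonzero reduced complex $K$-theory and, for some $k>0$, a map of its $k$-fold suspension into $A$ which induces an isomorphism in $K$-theory. We iterate this map, as in Taylor's example \cite{Tay}. Let $C$ be the open cone over $A$. The open cone over the $k$-fold suspension is $C\times\RR^k$, so we get a proper map $f\colon C\times\RR^k\to C$. Let $Y$ be the inverse limit of the spaces $C\times\RR^{kn}$ with the bonding maps $f\times\id$. Then $Y$ is locally compact and Polish, and shifting the sequence shows that $Y\times\RR^k$ is homeomorphic to $Y$. By the continuity of $K$-theory, the one-point compactification $Y^+$ has nonzero reduced $K$-theory, so it is not contractible.

Put $O=\prod_nO(n)$ and $X=\NN\times O\times Y$. Given a locally compact Polish group $G$, take $K$ and $I$ as above and embed $K$ in $O$. Then $G$ acts freely and properly on $G\times_KO$. By Theorem~\ref{tools}(c), this space is homeomorphic to $I\times\RR^n\times O$, which is a topological factor of $X$. So $X$ satisfies the condition in Theorem~\ref{main}(c). On the other hand, $X^+$ retracts onto $Y^+$ and is therefore not contractible. Hence $[0,\infty)$ is not a factor of $X$. Neither is $Q\setminus\{\textup{point}\}$, which is homeomorphic to $Q\times[0,\infty)$ \cite[Theorem~7.4]{N1}.
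\end{exm}

Our proof of Theorem~\ref{main}(b) uses commuting actions of infinitely many Lie groups. We do not know whether separate actions would suffice.

\begin{prb}
Suppose that every compact Lie group acts effectively on a compact metrizable space $X$. Must every compact Polish group be the isometry group of a compatible metric on $X$?
\end{prb}

\end{document}
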